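\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{questionintro}[theoremintro]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate]{label=(\roman*),leftmargin=*,widest=iii}
\newcommand{\Nnorm}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
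\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Exact and approximate renormings for Property~(A)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every basis with Property~(A) is bidemocratic, with constant at most $4/3$. Combined with a recent theorem of Marcos and Ansorena, this shows that a basis has Property~(A) under some equivalent norm if and only if it is quasi-greedy and bidemocratic. The obstruction disappears if an arbitrarily small loss is allowed: every greedy, almost greedy or quasi-greedy basis becomes, respectively, $(1+\eps)$-greedy, $(1+\eps)$-almost greedy or $(1+\eps)$-suppression quasi-greedy after renorming. The greedy case solves a problem of Dilworth, Kutzarova, Odell, Schlumprecht and Zs\'ak. In the first two cases the distortion is $O(\eps^{-1}\log(2/\eps))$, and this order is optimal. Finally, we construct an almost greedy Schauder basis that is not $1$-suppression quasi-greedy under any equivalent norm.
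\end{abstract}
\maketitle

\section{Introduction and background}\noindent
The study of greedy-type bases whose constants take the least possible value goes back to Albiac and Wojtaszczyk \cite{AW2006}. They isolated the symmetry condition known as Property~(A), and asked to what extent optimal constants can be obtained by changing the norm.

Let $\XX$ be a Banach space over the real or complex field $\FF$. By a \emph{basis} of $\XX$ we mean a bounded sequence $\XB=(x_n)_{n=1}^\infty$ that has dense linear span and a bounded sequence $\XB^*=(x_n^*)_{n=1}^\infty$ of biorthogonal functionals. This covers all semi-normalized Schauder bases. We write $f(n)=x_n^*(f)$, and $\norm{f}_p$ denotes the $\ell_p$-norm of $(f(n))_{n=1}^\infty$. A \emph{sign} is a scalar of modulus one. For a finite set $A\subset\NN$ and signs $\sigma=(\sigma_n)$ put
\[
S_Af=\sum_{n\in A}f(n)\,x_n,\qquad \Ind_{\sigma,A}=\sum_{n\in A}\sigma_n\,x_n,\qquad \Ind_A=\sum_{n\in A}x_n.
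\]
The set $A$ is a \emph{greedy set} of $f$ if $\abs{f(n)}\ge\abs{f(k)}$ for all $n\in A$ and $k\notin A$. Consider the inequality
\begin{equation}\label{eq:greedy}
\norm{f-S_Af}\le C\norm{f-g},\qquad f\in\XX,\ A\text{ a greedy set of }f.
\end{equation}
The basis is \emph{$C$-greedy} if \eqref{eq:greedy} holds for every linear combination $g$ of at most $\abs{A}$ basis vectors. It is \emph{$C$-almost greedy} if \eqref{eq:greedy} holds for $g=S_Bf$ with $\abs{B}\le\abs{A}$, and \emph{$C$-suppression quasi-greedy} if it holds for $g=0$. When the value of $C$ is immaterial we speak of greedy, almost greedy and quasi-greedy bases. The basis is \emph{$C$-democratic} if $\norm{\Ind_A}\le C\norm{\Ind_B}$ whenever $\abs{A}\le\abs{B}$. The greedy bases are the unconditional democratic ones, and a $C$-greedy basis is $C$-democratic and satisfies $\sup_A\norm{S_A}\le C$ \cite[Theorem 1]{KT1999}. The almost greedy bases are the quasi-greedy democratic ones \cite[Theorem 3.3]{DKKT2003}.

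The basis has \emph{Property~(A)} if
\begin{equation}\label{eq:A}
\norm{\Ind_{\sigma,A}+f}=\norm{\Ind_{\sigma',B}+f}
\end{equation}
for all signs $\sigma$, $\sigma'$ whenever $\abs{A}=\abs{B}$, $\norm{f}_\infty\le1$, and $f$ vanishes on $A\cup B$. This condition governs the case $C=1$.

\begin{theoremintro}[{\cite[Theorem 2.3]{AA2017}, \cite[Theorem 3.4]{AW2006}}]\label{thm:A}
Property~(A) is equivalent to being $1$-almost greedy. The $1$-greedy bases are those with Property~(A) for which $\norm{S_A}\le1$ for all finite $A$.
\end{theoremintro}

For a long time it was unknown whether Property~(A) forces unconditionality. Albiac, Ansorena, Berasategui and Bern\'a showed that it does not.

\begin{theoremintro}[{\cite[Theorem 3.3]{AABB2024}}]\label{thm:B}
There are conditional Schauder bases with Property~(A). They can be chosen bimonotone and isometrically bidemocratic.
\end{theoremintro}

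Here, \emph{bimonotone} means that the projections onto intervals of $\NN$ are contractions. The \emph{fundamental function} of $\XB$ is
\[
\varphi_m=\sup\{\norm{\Ind_{\sigma,A}}\colon \abs{A}\le m,\ \sigma\text{ signs}\},\qquad m\ge0,
\]
and $(\varphi_m^*)$ denotes that of $\XB^*$. The basis is \emph{bidemocratic} if $\varphi_m\varphi_m^*\le\Delta m$ for some $\Delta$ and all $m$, and \emph{isometrically} so if we can take $\Delta=1$.

The spaces in Theorem~\ref{thm:B} were built for the purpose. The same authors later turned their construction into a renorming theorem for quasi-greedy bidemocratic bases whose fundamental function has the lower regularity property \cite[Theorem 3.4]{AABB2026}. Marcos and Ansorena have now removed the regularity assumption.

\begin{theoremintro}[\cite{MA2026}]\label{thm:C}
Every quasi-greedy bidemocratic basis has Property~(A) under some equivalent norm.
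\end{theoremintro}

Some hypothesis beyond almost greediness is needed. Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ2011} proved that a greedy basis with $\inf_m\varphi_m/m>0$ cannot be made $1$-greedy unless it is equivalent to the unit vector basis of $\ell_1$. This applies to the Haar system of dyadic $H_1$ and to the canonical basis of Tsirelson's space, but it says nothing about other fundamental functions.

\begin{questionintro}[cf.\ {\cite[Questions 3.1 and 4.1]{AAT2024}}]\label{q:D}
Exactly which bases have Property~(A), or are $1$-greedy, under an equivalent norm?
\end{questionintro}

One may also settle for constants close to one. Dilworth, Kutzarova, Odell, Schlumprecht and Zs\'ak \cite{DKOSZ2014} showed that every greedy basis can be made $(2+\eps)$-greedy. They reached $1+\eps$ for bidemocratic bases and for a class containing the two examples just mentioned, and they left the general case as a problem. The conditional versions of that problem are recorded in \cite{AAT2024}.

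\begin{questionintro}[{\cite[Section 1]{DKOSZ2014}, \cite[Question 4.1]{AAT2024}}]\label{q:E}
Given $\eps>0$, can every greedy (resp., almost greedy) basis be made $(1+\eps)$-greedy (resp., $(1+\eps)$-almost greedy) by renorming?
\end{questionintro}

\begin{questionintro}[{\cite[Question 4.3]{AAT2024}}]\label{q:F}
Can every quasi-greedy basis be made $1$-suppression quasi-greedy by renorming? Failing that, can the constant be brought down to $1+\eps$?
\end{questionintro}

The difficulty in these questions is to preserve convexity, since the constant $1$ can be reached with equivalent quasi-norms \cite{AABW2021}.

We answer all three questions. After collecting the tools in Section~\ref{sec:ingredients}, we prove in Section~\ref{sec:exact} that Property~(A) implies bidemocracy with the absolute constant $4/3$. So the bidemocracy of the bases in Theorem~\ref{thm:B} is unavoidable, and the converse of Theorem~\ref{thm:C} holds. This settles Question~\ref{q:D}. In Section~\ref{sec:approx} we answer Question~\ref{q:E} and the second half of Question~\ref{q:F} in the affirmative, with explicit bounds on the distortion. Section~\ref{sec:limits} shows that the bound obtained for Question~\ref{q:E} has the optimal order, and that the first half of Question~\ref{q:F} has a negative answer. Section~\ref{sec:open} lists some remaining problems. For general background we refer to \cite{AABW2021}.

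\section{The ingredients of the renormings}\label{sec:ingredients}\noindent
We identify the linear span of $\XB$ with $c_{00}$. Moduli, products and inequalities of vectors are understood coordinatewise, and $(a_n(f))_{n=1}^\infty$ is the non-increasing rearrangement of $\abs{f}$. By duality,
\begin{equation}\label{eq:dualff}
\varphi_m=\sup_{\norm{x^*}\le1}\,\sup_{\abs{A}=m}\sum_{n\in A}\abs{x^*(x_n)},\qquad
\varphi_m^*=\sup_{\substack{f\in c_{00}\\ \norm{f}\le1}}\sum_{n=1}^m a_n(f).
\end{equation}
In particular, $(\varphi_m/m)_{m=1}^\infty$ is non-increasing. For $t>0$ put
\[
\Lambda_t(f)=\{n\colon\abs{f(n)}>t\},\qquad R_tf=f-S_{\Lambda_t(f)}f.
\]
The map $R_t$ is not linear, but $R_{\abs{\lambda}t}(\lambda f)=\lambda R_tf$ for $\lambda\ne0$.

\begin{lemma}\label{lem:reduction}
It suffices to check Property~(A) and $C$-almost greediness for $f\in c_{00}$. Moreover, $\XB$ is $C$-suppression quasi-greedy if and only if $\norm{R_tf}\le C\norm{f}$ for all $f\in c_{00}$ and $t>0$.
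\end{lemma}

\begin{proof}
Let $A\neq\emptyset$ be a greedy set of $f\in\XX$. Increasing slightly the moduli of the coefficients in $A$ and then approximating, we see that $f$ is a limit of vectors $g\in c_{00}$ with $\min_{n\in A}\abs{g(n)}>\max_{n\notin A}\abs{g(n)}$. For each such $g$ we have $A=\Lambda_t(g)$ for some $t>0$. This proves the assertions about \eqref{eq:greedy}. If $f$ is as in \eqref{eq:A} and $g_k\in c_{00}$ tend to $f$, then the vectors $(g_k-S_{A\cup B}g_k)/\max\{1,\norm{g_k}_\infty\}$ satisfy the same conditions as $f$ and tend to $f$.
\end{proof}

A norm $\norm{\cdot}_\circ$ on $c_{00}$ is a \emph{lattice norm} if $\abs{g}\le\abs{f}$ implies $\norm{g}_\circ\le\norm{f}_\circ$.

\begin{definition}
A lattice norm $\norm{\cdot}_\circ$ is \emph{$Q$-adapted} to $\XB$ if
\[
\norm{f}\le\norm{f}_\circ\quad\text{and}\quad t\norm{\Ind_{\Lambda_t(f)}}_\circ\le Q\norm{f},\qquad f\in c_{00},\ t>0.
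\]
\end{definition}

We will use the two lattice norms
\[
\norm{f}_{\lat}=\sup_{\norm{\lambda}_\infty\le1}\norm{\lambda f},\qquad
\norm{f}_{\sym}=\sup_{\pi}\norm{f\circ\pi}_{\lat},
\]
where $\pi$ runs over the permutations of $\NN$. By convexity, $\norm{\Ind_A}_{\sym}=\varphi_{\abs{A}}$. Hence, summation by parts gives
\begin{equation}\label{eq:abel}
\norm{f}_{\sym}\le\sum_{n=1}^\infty a_n(f)(\varphi_n-\varphi_{n-1}),\qquad f\in c_{00}.
\end{equation}
The next estimates are standard (see \cite{Woj2000,DKKT2003}). We prove them in order to fix the constants.

\begin{lemma}\label{lem:adapted}
Let $\XB$ be a basis of $\XX$.
\begin{enumerate}
\item If $\XB$ is $C$-suppression quasi-greedy, then $\norm{\cdot}_{\lat}$ is $8C^2$-adapted.
\item If $\XB$ is $C$-almost greedy, then $a_m(f)\varphi_m\le C^2\norm{f}$ for all $f\in c_{00}$ and $m\in\NN$. In particular, $\norm{\cdot}_{\sym}$ is $C^2$-adapted.
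\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A=\Lambda_t(f)$, and let $\sigma$ be the signs of $f$ on $A$. Since
\[
t\Ind_{\sigma,A}=\int_0^1(R_{t/s}f-R_tf)\,ds,
\]
we have $t\norm{\Ind_{\sigma,A}}\le2C\norm{f}$. Every subset of $A$ is a greedy set of $\Ind_{\sigma,A}$. Thus $\norm{\lambda\Ind_{\sigma,A}}\le C\norm{\Ind_{\sigma,A}}$ for $\lambda\in\{0,1\}^A$, and by convexity for $\lambda\in[0,1]^A$. Splitting a general multiplier into four parts gives $\norm{\Ind_A}_{\lat}\le4C\norm{\Ind_{\sigma,A}}$.

(ii) Let $A$ be a greedy set of $f$ with $\abs{A}=m$, and put $t=a_m(f)$. Given $B$ with $\abs{B}\le m$ and signs $\sigma$, choose $D$ disjoint from $A\cup B\cup\supp(f)$ with $\abs{D}=m$. As $D$ is a greedy set of $\Ind_{\sigma,B}+\Ind_D$, we have $\norm{\Ind_{\sigma,B}}\le C\norm{\Ind_D}$. As $A$ is a greedy set of $f\pm t\Ind_D$, we have $\norm{f-S_Af\pm t\Ind_D}\le C\norm{f}$, and so $t\norm{\Ind_D}\le C\norm{f}$.
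\end{proof}

We also need a probabilistic estimate. It combines the Paley--Zygmund argument with the stopping time argument of Hoffmann-J{\o}rgensen \cite{HJ1974}.

\begin{lemma}\label{lem:prob}
Let $U$ be a finite sum of independent scalar random variables of mean zero and modulus at most one. Then, for every event $W$,
\[
\min\{2,\EE(\abs{U}\chi_W)\}\le3\,\PP(W)+28\,\PP(\abs{U}>1).
\]
\end{lemma}

\begin{proof}
Put $v=\EE\abs{U}^2$ and $q=\PP(\abs{U}>1)$. Expanding the fourth power gives $\EE\abs{U}^4\le3v^2+v$. If $v\ge2$, then
\[
\frac v2\le v-1\le\EE\big(\abs{U}^2\chi_{\{\abs{U}>1\}}\big)\le\big(q\,\EE\abs{U}^4\big)^{1/2}\le\Big(\frac{7q}{2}\Big)^{1/2}v.
\]
So $28q\ge2$, and we are done.

Suppose that $v<2$. Let $(U_j)$ be the partial sums of $U$, and let $W_j$ be the event that $j$ is the first index with $\abs{U_j}>3$. On $W_j$ we have $\abs{U_j}\le4$. The variable $U-U_j$ is independent of $W_j$ and has second moment less than $2$, so $\EE\abs{U-U_j}\le2$ and $\PP(\abs{U-U_j}\le2)\ge1/2$. The last inequality yields $\sum_j\PP(W_j)\le2q$. Therefore
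\[
\EE(\abs{U}\chi_W)\le3\,\PP(W)+\sum_j\EE(\abs{U}\chi_{W_j})\le3\,\PP(W)+12q.\qedhere
\]
\end{proof}

Let $\XB$ be $C$-suppression quasi-greedy. For $g\in c_{00}$ define
\[
\rho(g)=\inf\Big\{\sum_{i=1}^k\norm{f_i}\colon g=\sum_{i=1}^kR_{t_i}f_i,\ k\in\NN,\ f_i\in c_{00},\ t_i>0\Big\}.
\]
This is a norm on $c_{00}$, and
\begin{equation}\label{eq:rho}
\rho(g)\le\norm{g}\le C\rho(g),\qquad \rho(R_tg)\le\norm{g}.
\end{equation}
The next proposition is the key to Section~\ref{sec:approx}. It says that $R_t$ does not increase $\rho$, except for an error which is bounded in the larger norm $\norm{\cdot}_\circ$. The idea is that, after random sampling, two successive thresholdings can be replaced by a single one.

\begin{proposition}\label{prop:key}
Let $\XB$ be $C$-suppression quasi-greedy, and let $\norm{\cdot}_\circ$ be $Q$-adapted. Given $g\in c_{00}$, $t>0$ and $\theta>\rho(g)$, there is $h\in c_{00}$ with
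\[
\rho(h)\le\theta\quad\text{and}\quad\norm{R_tg-h}_\circ\le71\,CQ\,\theta.
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $t=1$. Write $R=R_1$ and $\Lambda=\Lambda_1$. Since $R_sf=sR(f/s)$, there are $f_i\in c_{00}$ and $p_i>0$ such that
\[
g=\sum_{i=1}^kp_i\,Rf_i,\qquad\sum_{i=1}^kp_i\norm{f_i}\le\theta.
\]
Repeating terms if necessary, we assume that $p_i\le1$ for all $i$. Let $\xi_1,\dots,\xi_k$ be independent $\{0,1\}$-valued random variables with $\EE\xi_i=p_i$. Set
\[
F=\sum_{i=1}^k\xi_if_i,\qquad U=\sum_{i=1}^k(\xi_i-p_i)\,Rf_i,\qquad h=\EE(RF).
\]
By \eqref{eq:rho}, $\rho(h)\le\EE\norm{F}\le\theta$. We also have $\norm{g}\le C\theta$ and, since $\EE\abs{\xi_i-p_i}\le2p_i$, we have $\EE\norm{U}\le2C\theta$.

Consider the random finite set
\[
E=\Lambda(g)\cup\Lambda(F)\cup\bigcup_{i\colon\xi_i=1}\Lambda(f_i).
\]
If $n\notin E$, then
\[
(RF)(n)=F(n)=\sum_{i=1}^k\xi_i\,(Rf_i)(n)=g(n)+U(n)=(Rg)(n)+U(n).
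\]
Thus $RF-Rg-U$ is supported on $E$. Its expectation is $h-Rg$, whence
\[
\abs{(h-Rg)(n)}\le2\,\PP(n\in E)+\EE\big(\abs{U(n)}\chi_{\{n\in E\}}\big),\qquad n\in\NN.
\]
The left-hand side is also at most $2$. Applying Lemma~\ref{lem:prob} to each $U(n)$ we obtain the coordinatewise inequality
\[
\abs{h-Rg}\le5\,\EE\Ind_E+28\,\EE\Ind_{\Lambda(U)}.
\]
Since $\norm{\cdot}_\circ$ is a $Q$-adapted lattice norm,
\begin{align*}
\norm{h-Rg}_\circ&\le5Q\Big(\norm{g}+\EE\norm{F}+\sum_{i=1}^kp_i\norm{f_i}\Big)+28Q\,\EE\norm{U}\\
&\le5Q(C+2)\theta+56\,CQ\,\theta\le71\,CQ\,\theta.\qedhere
\end{align*}
\end{proof}

\section{The characterization}\label{sec:exact}\noindent
We call $\XB$ \emph{isometrically superdemocratic} if $\norm{\Ind_{\sigma,A}}=\varphi_{\abs{A}}$ for all finite sets $A$ and all signs $\sigma$. Property~(A) implies this, because it makes $\norm{\Ind_{\sigma,A}}$ a function of $\abs{A}$ alone, and that function is non-decreasing by convexity.

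\begin{theorem}\label{thm:main}
For a basis $\XB$ of a Banach space $\XX$ the following are equivalent.
\begin{enumerate}
\item $\XB$ has Property~(A) under some equivalent norm.
\item $\XB$ is quasi-greedy, and it is isometrically superdemocratic under some equivalent norm.
\item $\XB$ is quasi-greedy and bidemocratic.
\end{enumerate}
In that case, the norm in \textup{(i)} can be chosen so that $\XB$ keeps its fundamental function, is isometrically bidemocratic and, if it is a Schauder basis, is bimonotone.
\end{theorem}

The implication (iii)$\Rightarrow$(i) is Theorem~\ref{thm:C}. What is new is the necessity of bidemocracy, which holds in the following quantitative form.

\begin{theorem}\label{thm:43}
If $\XB$ has Property~(A), then $\varphi_m\varphi_m^*\le\frac43m$ for all $m\in\NN$.
\end{theorem}

Both theorems depend on the next lemma, which we prove first.

\begin{lemma}\label{lem:43}
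Let $f\in c_{00}$, and let $\sigma$ be a sequence of signs with $f=\sigma\abs{f}$. Assume that there is a non-decreasing sequence $(s_m)_{m=0}^\infty$ such that $\norm{\Ind_{\sigma,B}}=s_{\abs{B}}$ for all finite $B$. Assume also that for each $m\in\NN$ there are a greedy set $A$ of $f$ with $\abs{A}=m$ and a functional $x^*\in\XX^*$ such that
\[
\norm{x^*}\le1,\qquad x^*(\Ind_{\sigma,A})=s_m,\qquad\abs{x^*(S_Af)}\le1.
\]
Then $s_m\sum_{n=1}^ma_n(f)\le\frac43m$ for all $m\in\NN$.
\end{lemma}

\begin{proof}
We may suppose that $f\ne0$. Put
\[
a_m=a_m(f),\quad F_m=\sum_{n=1}^ma_n,\quad w_m=s_m-s_{m-1},\quad u_m=\frac{s_mF_m}{m}.
\]
Fix $m$, take $A$ and $x^*$ as in the statement, and let $c_n=\Real x^*(\sigma_nx_n)$ for $n\in A$. These numbers add up to $s_m$, and
\[
c_n=s_m-\Real x^*(\Ind_{\sigma,A\setminus\{n\}})\ge w_m.
\]
In particular, $mw_m\le s_m$. Since $\abs{f(n)}\ge a_m$ on $A$,
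\[
1\ge\Real x^*(S_Af)=\sum_{n\in A}c_n\abs{f(n)}\ge w_mF_m+(s_m-mw_m)a_m.
\]
In terms of $\alpha=mw_m/s_m\in[0,1]$ and $\beta=ma_m/F_m\in[0,1]$, this reads
\begin{equation}\label{eq:alphabeta}
u_m\big(1-(1-\alpha)(1-\beta)\big)\le1.
\end{equation}
For $m=1$ we get $u_1\le1$. For $m\ge2$ we have
\[
\frac{u_{m-1}}{u_m}=\frac{(1-\alpha/m)(1-\beta/m)}{1-1/m}\ge\frac{m-\alpha-\beta}{m-1}.
\]
So, if $u_m\ge u_{m-1}$, then $\alpha+\beta\ge1$. In that case $(1-\alpha)(1-\beta)\le1/4$, and \eqref{eq:alphabeta} gives $u_m\le4/3$. Thus $u_m\le\max\{u_{m-1},4/3\}$ for all $m\ge2$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:43}]
Let $f=\sigma\abs{f}\in c_{00}$ with $\norm{f}\le1$. Let $A$ be a greedy set of $f$ with $\abs{A}=m$, and put $g=f-S_Af$. For all sufficiently small $\lambda\in\FF$, Property~(A) gives $\norm{\Ind_{\sigma,A}+\lambda g}=\norm{-\Ind_{\sigma,A}+\lambda g}$, and hence
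\[
\norm{\Ind_{\sigma,A}}\le\norm{\Ind_{\sigma,A}+\lambda g}.
\]
By convexity this inequality holds for all $\lambda\in\FF$. The Hahn--Banach theorem then provides $x^*$ of norm one with $x^*(\Ind_{\sigma,A})=\varphi_m$ and $x^*(g)=0$. We have $\abs{x^*(S_Af)}=\abs{x^*(f)}\le1$. Now apply Lemma~\ref{lem:43} and \eqref{eq:dualff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Quasi-greediness and bidemocracy are unaffected by renorming, so in the first two implications we work with the given equivalent norm.

(i)$\Rightarrow$(ii). Only quasi-greediness remains to be seen. Write a nonzero $f\in c_{00}$ as $s\Ind_{\sigma,A}+g$, where $g$ vanishes on $A$ and $\norm{g}_\infty<s$. Then $\norm{f}=\norm{-s\Ind_{\sigma,A}+g}$, so $\norm{g}\le\norm{f}$. Iteration gives $\norm{R_tf}\le\norm{f}$ for all $t>0$.

(ii)$\Rightarrow$(iii). Let $\XB$ be $C$-suppression quasi-greedy, and let $f\in c_{00}$ with $\norm{f}\le1/(1+C)$. Then $\norm{S_Af}\le1$ for every greedy set $A$ of $f$. So Lemma~\ref{lem:43} applies with arbitrary norming functionals, and $\varphi_m\varphi_m^*\le\frac43(1+C)m$.

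(iii)$\Rightarrow$(i). We include a proof of this result of \cite{MA2026} to keep the paper self-contained and to verify the last assertion of the theorem. It follows the scheme of \cite[Section 3]{AABB2024} and \cite[Theorem 3.4]{AABB2026}, with a weight that depends on the functional.

Let $\XB$ be $C$-suppression quasi-greedy with $\varphi_m\varphi_m^*\le\Delta m$. If $\inf_m\varphi_m/m>0$, then $(\varphi^*_m)$ is bounded, so $\norm{\cdot}$ is equivalent to $\norm{\cdot}_1$. In this case the symmetric norm $\sup_m\frac{\varphi_m}{m}\sum_{n=1}^ma_n(f)$ has all the required properties.

Assume now that $\varphi_m/m\to0$. By \eqref{eq:dualff}, $x^*(x_n)\to0$ for every $x^*\in\XX^*$. For each $x^*$ choose recursively distinct indices $k_1,k_2,\dots$ so that, with $E_m=\{k_1,\dots,k_m\}$,
\[
w_{m+1}:=\abs{x^*(x_{k_{m+1}})}=\max_{n\notin E_m}\abs{x^*(x_n)},\qquad m\ge0.
\]
Put $s_m=w_1+\dots+w_m$. The sequence $(s_m/m)$ is non-increasing, and the supremum of $s_m$ over $\norm{x^*}\le1$ is $\varphi_m$. Let $\mathcal I$ consist of all intervals of $\NN$ (possibly empty or infinite) if $\XB$ is a Schauder basis, and of $\NN$ alone otherwise. For $f\in c_{00}$, $\norm{x^*}\le1$, $I\in\mathcal I$ and $B\subset\NN$ with $\abs{B}=m<\infty$, let
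\[
\Psi(f;x^*,B,I)=\frac{s_m}{m}\sum_{n\in B}\abs{f(n)}+\frac12\abs{x^*\big(S_{I\setminus(B\cup E_m)}f\big)},
\]
where the first term is zero if $m=0$. Let $\Nnorm{f}$ be the supremum of these seminorms.

Taking $B=\emptyset$ and $I=\NN$ shows that $\Nnorm{f}\ge\norm{f}/2$. Conversely, the first term of $\Psi$ is at most $\Delta\norm{f}$. To bound the second one when $m\ge1$, put $g=S_If$ and let $A$ be a greedy set of $g$ with $\abs{A}=m$. Then
\[
S_{I\setminus(B\cup E_m)}f=(g-S_Ag)+S_{A\setminus E_m}g-S_{B\setminus E_m}g-S_{E_m\setminus A}g.
\]
The modulus of $x^*$ at each of the two middle terms is at most $w_m\varphi_m^*\norm{g}\le\Delta\norm{g}$. At the last term it is at most $a_m(g)\varphi_m\le\Delta\norm{g}$. So the second term of $\Psi$ is at most $(C+3\Delta)\norm{S_If}$, and $\Nnorm{\cdot}$ extends to an equivalent norm on $\XX$.

Suppose that $\norm{f}_\infty\le1$, $\abs{f(k)}=1$ and $k\notin B$. We claim that replacing $B$ by $B\cup\{k\}$ does not decrease $\Psi$. At most two indices, both outside $E_m$, leave the set $I\setminus(B\cup E_m)$. Hence the second term drops by at most $w_{m+1}$. Since $\sum_{n\in B}\abs{f(n)}\le m$ and $(s_m/m)$ is non-increasing, the first term grows by at least $s_{m+1}-s_m=w_{m+1}$. This proves the claim.

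Now let $f=\Ind_{\sigma,A}+g$ and $f'=\Ind_{\sigma',A'}+g$, where $\abs{A}=\abs{A'}$, $\norm{g}_\infty\le1$, and $g\in c_{00}$ vanishes on $A\cup A'$. By the claim, only sets $B\supset A$ are needed to compute $\Nnorm{f}$. Let $\pi$ be a permutation of $\NN$ that maps $A$ onto $A'$ and fixes each point outside $A\cup A'$. For $B\supset A$ we have $\Psi(f;x^*,B,I)=\Psi(f';x^*,\pi(B),I)$. So $\Nnorm{f}\le\Nnorm{f'}$, and Property~(A) follows by symmetry.

For $g=0$ the claim gives $\Nnorm{\Ind_{\sigma,A}}=\sup_{\norm{x^*}\le1}s_{\abs{A}}=\varphi_{\abs{A}}$. Moreover, $\Nnorm{f}\ge\frac{\varphi_m}{m}\sum_{n=1}^ma_n(f)$ for all $f\in c_{00}$, so $\XB$ is isometrically bidemocratic by \eqref{eq:dualff}. Finally, $\Psi(S_Jf;x^*,B,I)\le\Psi(f;x^*,B,I\cap J)$ for $I$, $J\in\mathcal I$, which gives bimonotonicity.
\end{proof}

For unconditional bases the signs play no role, and we obtain the other half of the answer to Question~\ref{q:D}.

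\begin{corollary}\label{cor:greedy}
For a basis $\XB$ of a Banach space the following are equivalent.
\begin{enumerate}
\item $\XB$ is $1$-greedy under some equivalent norm.
\item $\XB$ is unconditional, and it is $1$-democratic under some equivalent norm.
\item $\XB$ is unconditional and bidemocratic.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) follows from \cite[Theorem 1]{KT1999}. Suppose that $\XB$ is $1$-democratic and that $\norm{\cdot}_{\lat}\le K\norm{\cdot}$. Put $s_m=\norm{\Ind_A}$ for $\abs{A}=m$. Applying Lemma~\ref{lem:43} to $\abs{f}$, where $\norm{f}\le1/K$, gives $s_m\varphi_m^*\le\frac43Km$. Since $\varphi_m\le Ks_m$, we get (ii)$\Rightarrow$(iii).

The implication (iii)$\Rightarrow$(i) is due to \cite{MA2026}. To deduce it, renorm so that $\XB$ has Property~(A). By convexity, for $f\in c_{00}$ vanishing on $A$,
\[
\norm{\Ind_{\sigma,A}+f}_{\lat}=\sup\{\norm{\Ind_{\sigma',A}+g}\colon\sigma'\text{ signs},\ \abs{g}\le\abs{f}\}.
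\]
So the equivalent norm $\norm{\cdot}_{\lat}$ inherits Property~(A), and Theorem~\ref{thm:A} applies.
\end{proof}

The constant in Theorem~\ref{thm:43} cannot be replaced by $1$.

\begin{example}\label{ex:98}
Equip $c_0$ with the norm
\[
\norm{f}=\sup\big\{\abs{f(j)}+\tfrac12\abs{f(k)}\colon j,k\in\NN,\ k\notin\{1,j\}\big\}.
\]
The unit vector basis $(e_n)$ has Property~(A). Indeed, if $\abs{A}\ge2$, both sides of \eqref{eq:A} equal $3/2$. If $\abs{A}=1$ and $1\in A\cup B$, both equal $1+\norm{f}_\infty/2$. In the remaining case we use that the norm is invariant under changes of signs and under permutations fixing $1$. Since $\norm{\frac12e_1+e_2}=1$, we have $\varphi_2^*\ge3/2=\varphi_2$. Thus $\varphi_2\varphi_2^*\ge\frac98\cdot2$.
\end{example}

\section{The almost isometric construction}\label{sec:approx}\noindent
We now drop bidemocracy. We say that a norm $\Nnorm{\cdot}$ on $\XX$ has \emph{distortion} at most $D$ if $c\norm{\cdot}\le\Nnorm{\cdot}\le cD\norm{\cdot}$ for some $c>0$.

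\begin{theorem}\label{thm:approx}
For each $C\ge1$ there is a constant $\kappa$ such that the following statements hold for every basis $\XB$ of a Banach space and every $0<\eps\le1$.
\begin{enumerate}
\item If $\XB$ is $C$-suppression quasi-greedy, then it is $(1+\eps)$-suppression quasi-greedy under a norm of distortion at most $\kappa\eps^{-1}$.
\item If $\XB$ is $C$-almost greedy, then it is $(1+\eps)$-almost greedy under a norm of distortion at most $\kappa\eps^{-1}\log(2/\eps)$.
\item If $\XB$ is $C$-greedy, then it is $(1+\eps)$-greedy under a lattice norm of distortion at most $\kappa\eps^{-1}\log(2/\eps)$.
\end{enumerate}
\end{theorem}

One formula, a $K$-functional in the sense of interpolation theory, serves in all three cases. Let $\XB$ be $C$-suppression quasi-greedy, let $\norm{\cdot}_\circ$ be $Q$-adapted, and let $K\ge C$. Define
\begin{equation}\label{eq:Kfunctional}
\Nnorm{f}=\inf\{K\rho(y)+\norm{z}_\circ\colon f=y+z,\ y,z\in c_{00}\},\qquad f\in c_{00}.
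\end{equation}
By \eqref{eq:rho}, $\norm{f}\le\Nnorm{f}\le K\norm{f}$. So $\Nnorm{\cdot}$ extends to a norm on $\XX$ of distortion at most $K$. Proposition~\ref{prop:key} gives $\Nnorm{R_ty}\le(K+71CQ)\rho(y)$, and therefore
\begin{equation}\label{eq:basic}
\Nnorm{g}\le(K+71CQ)\rho(y)+\norm{g-R_ty}_\circ,\qquad g,y\in c_{00},\ t>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By Lemma~\ref{lem:reduction} we need only consider vectors in $c_{00}$.

(i) Take $\norm{\cdot}_\circ=\norm{\cdot}_{\lat}$ and $Q=8C^2$. Let $f=y+z$ and $t>0$. Then
\[
\abs{R_tf-R_ty}\le\abs{z}+2t\Ind_{\Lambda_{t/2}(y)}.
\]
This is clear on $\Lambda_{t/2}(y)$. At any other index $n$, the left-hand side equals $\abs{z(n)}$ if $\abs{f(n)}\le t$, and it equals $\abs{y(n)}\le t/2\le\abs{z(n)}$ if $\abs{f(n)}>t$. Hence $\norm{R_tf-R_ty}_{\lat}\le\norm{z}_{\lat}+4CQ\rho(y)$, and \eqref{eq:basic} yields
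\[
\Nnorm{R_tf}\le(K+75CQ)\rho(y)+\norm{z}_{\lat}.
\]
Choose $K=75CQ/\eps$. Taking the infimum over the decompositions of $f$ gives $\Nnorm{R_tf}\le(1+\eps)\Nnorm{f}$.

(ii) Take $\norm{\cdot}_\circ=\norm{\cdot}_{\sym}$ and $Q=C^2$, and set
\[
\gamma=\frac{\eps}{6C^2},\qquad K=\frac{2C^3}{\eps}\Big(72+3\log\frac1\gamma\Big).
\]
Let $A_0$ be a greedy set of $f_0\in c_{00}$, and let $\abs{B_0}\le\abs{A_0}$. We must show that $\Nnorm{g}\le(1+\eps)\Nnorm{f}$, where $g=f_0-S_{A_0}f_0$ and $f=f_0-S_{B_0}f_0$. We may assume that $A_0\ne B_0$ and $g\ne0$. Put
\[
A=A_0\setminus B_0,\quad B=B_0\setminus A_0,\quad m=\abs{A},\quad t=\min_{n\in A}\abs{f_0(n)}.
\]
Then $\abs{B}\le m$ and $0<\norm{g}_\infty\le t$. Outside $A\cup B$ we have $g=f$, while on $A$ we have $g=0$ and $\abs{f}\ge t$. By Lemma~\ref{lem:adapted}(ii),
\begin{equation}\label{eq:tphi}
t\varphi_m\le C^2\norm{f}\le C^2\Nnorm{f}.
\end{equation}

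Let $f=y+z$. Put $u=\min\{t,\abs{y}\}$ and $v=\abs{z}-S_{A\cup B}\abs{z}$. On $\Lambda_t(y)$ we have $R_ty=0$, and elsewhere $R_ty=y$ and $\abs{y}=u$. Consequently,
\[
\abs{g-R_ty}\le(v+t\Ind_B)+S_Au+S_Bu+t\Ind_{\Lambda_t(y)}.
\]
On $A$ we have $t\le\abs{z}+u$. Since $\norm{\cdot}_{\sym}$ is a permutation-invariant lattice norm,
\[
\norm{v+t\Ind_B}_{\sym}\le\norm{v+t\Ind_A}_{\sym}\le\norm{z}_{\sym}+\norm{S_Au}_{\sym}.
\]
If $\abs{E}\le m$, then \eqref{eq:abel} and Lemma~\ref{lem:adapted}(ii) give
\begin{align*}
\norm{S_Eu}_{\sym}&\le\sum_{n=1}^m\min\Big\{t,\frac{C^2\norm{y}}{\varphi_n}\Big\}(\varphi_n-\varphi_{n-1})\\
&\le\int_0^{\varphi_m}\min\Big\{t,\frac{C^2\norm{y}}{s}\Big\}\,ds
\le\gamma t\varphi_m+C^2\norm{y}\log\frac1\gamma,
\end{align*}
where we split the integral at $\gamma\varphi_m$. Combining these estimates with \eqref{eq:tphi} and $\norm{y}\le C\rho(y)$, we get
\[
\norm{g-R_ty}_{\sym}\le\norm{z}_{\sym}+3\gamma C^2\Nnorm{f}+C^3\Big(1+3\log\frac1\gamma\Big)\rho(y).
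\]
By \eqref{eq:basic} and the choice of $\gamma$ and $K$,
\[
\Nnorm{g}\le\Big(1+\frac\eps2\Big)K\rho(y)+\norm{z}_{\sym}+\frac\eps2\Nnorm{f}.
\]
Taking the infimum over the decompositions of $f$ proves (ii).

(iii) Since $\sup_A\norm{S_A}\le C$, we have $\norm{\cdot}\le\norm{\cdot}_{\lat}\le4C\norm{\cdot}$. So, at the cost of replacing $C$ by $4C^2$ and multiplying the distortion by $4C$, we may assume that $\norm{\cdot}$ is a lattice norm. Then $\rho=\norm{\cdot}$, and the norm \eqref{eq:Kfunctional} used in (ii) is a lattice norm. If $A$ is a greedy set of $f$ and $g$ is supported on a set $B$ with $\abs{B}\le\abs{A}$, then
\[
\Nnorm{f-S_Af}\le(1+\eps)\Nnorm{f-S_Bf}\le(1+\eps)\Nnorm{f-g}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:approx}, together with Theorem~\ref{thm:A} and Section~\ref{sec:exact}, gives the following summary.

\begin{corollary}
Let $\XB$ be an almost greedy (resp., greedy) basis of a Banach space. The infimum of its almost greedy (resp., greedy) constants over all equivalent norms is $1$. It is attained if and only if $\XB$ is bidemocratic.
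\end{corollary}

\section{The limits of the construction}\label{sec:limits}\noindent
We first show that the distortion in parts (ii) and (iii) of Theorem~\ref{thm:approx} has the right order. Let $\mathcal D$ be the set of dyadic subintervals of $[0,1)$, and let $\ell(I)$ be the length of $I$. Let $\YY$ be the completion of $c_{00}(\mathcal D)$ under the Triebel--Lizorkin type norm
\[
\norm{f}=\int_0^1\sup_{I\in\mathcal D}\frac{\abs{f(I)}}{\ell(I)}\chi_I(s)\,ds.
\]
This is a lattice norm. A finite sum of distinct powers of $2$ is at most twice its largest term, so $\abs{A}/2\le\norm{\Ind_A}\le\abs{A}$ for all finite $A\subset\mathcal D$. Hence the unit vector basis $(e_I)$ of $\YY$ is greedy.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1$. If the unit vector basis of $\YY$ is $(1+\eps)$-almost greedy under a norm of distortion at most $D$, then
\[
D\ge\frac{1}{1000\,\eps}\log\frac2\eps.
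\]
\end{theorem}

\begin{proof}
Normalize the new norm so that $\norm{\cdot}\le\Nnorm{\cdot}\le D\norm{\cdot}$. For $j\ge0$ let $\mathcal P_j$ be the set of all $f\in c_{00}(\mathcal D)$ which are supported on intervals of length less than $2^{-j}$ and satisfy $0\le f(I)\le\ell(I)$ for all $I$. Define
\[
M_0=1,\qquad r_k=\lfloor\log_2(M_k+1)\rfloor,\qquad M_{k+1}=M_k+\frac{r_k}{2}.
\]
We claim that for each $k\ge0$ there are an integer $j\ge0$, a number $t\ge2^{-j}$, and a set $B$ of intervals of length at least $2^{-j}$ such that $t\abs{B}=M_k$ and
\begin{equation}\label{eq:induction}
\Nnorm{t\Ind_B+f}\le(1+\eps)^kD,\qquad f\in\mathcal P_j.
\end{equation}
For $k=0$ take $j=0$, $t=1$ and $B=\{[0,1)\}$.

Suppose that $j$, $t$, $B$ work for $k$, and write $r=r_k$. Since $M_{k+1}-r<M_k$, there is $l>j$ such that $t'=2^{-l}$ satisfies
\[
\frac{M_{k+1}-r}{t-t'}\le\frac{M_k}{t}=\abs{B}.
\]
Let $U$ consist of all dyadic intervals of lengths $2^{-l},\dots,2^{-l-r+1}$, and put $u=\sum_{I\in U}\ell(I)e_I$. Then $0\le u\le t'$ and $\norm{u}_1=r$. The number $2^lM_{k+1}$ is an integer, and it is at least $2^l(2^r-1)=\abs{U}$. So there is a set $B'\supset U$ of intervals of length at most $2^{-l}$ with $t'\abs{B'}=M_{k+1}$. Let $2^{-j'}$ be the least length that occurs in $B'$.

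The numbers $p_I=(t'-u(I))/(t-u(I))$, $I\in B'$, belong to $[0,1]$, and their sum is at most $(M_{k+1}-r)/(t-t')\le\abs{B}$. Since $\abs{B}$ is an integer, $(p_I)_{I\in B'}$ is a convex combination of vectors $\Ind_A$ with $A\subset B'$ and $\abs{A}\le\abs{B}$. Fix $f\in\mathcal P_{j'}$. For each such $A$, the vector $g_A=u-S_Au+f$ belongs to $\mathcal P_j$ and vanishes on the disjoint sets $A$ and $B$. Moreover, $B$ is a greedy set of $t\Ind_{A\cup B}+g_A$. Hence
\[
\Nnorm{t\Ind_A+g_A}\le(1+\eps)\Nnorm{t\Ind_B+g_A}\le(1+\eps)^{k+1}D.
\]
As $p_It+(1-p_I)u(I)=t'$, the corresponding convex combination of the vectors $t\Ind_A+g_A$ is $t'\Ind_{B'}+f$. So $j'$, $t'$, $B'$ work for $k+1$, and the claim is proved.

Taking $f=0$ in \eqref{eq:induction} gives $M_k\le2(1+\eps)^kD$ for all $k$. We have $M_k\ge1+k/2$, so $r_i\ge\frac12\log_2(2+k/2)\ge\frac14\log(2k)$ for $i\ge k\ge1$. Thus $M_{2k}\ge\frac k8\log(2k)$. For $k=\lceil1/\eps\rceil$ we have $(1+\eps)^{2k}\le e^4$, and we conclude that $D\ge(16e^4\eps)^{-1}\log(2/\eps)$. It remains to note that $16e^4<1000$.
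\end{proof}

By Theorem~\ref{thm:main} and Corollary~\ref{cor:greedy}, we cannot in general take $\eps=0$ in parts (ii) and (iii) of Theorem~\ref{thm:approx}. Part (i) needs a different obstruction, since every unconditional basis is $1$-suppression quasi-greedy after renorming.

\begin{theorem}\label{thm:counter}
There is a Banach space with a $1$-democratic, almost greedy Schauder basis that is not $1$-suppression quasi-greedy under any equivalent norm.
\end{theorem}

In particular, isometric superdemocracy cannot be weakened to $1$-democracy in Theorem~\ref{thm:main}(ii).

The space is built from a dyadic shift, a type of operator that models the Hilbert transform (cf.\ \cite{Pet2000}). Regard $G_k=\{0,\dots,2^k-1\}$ as a group under addition $\oplus$ of binary digits modulo $2$. Fix $n\ge2$. The cosets of $G_k$ in $G_n$, $0\le k\le n$, are intervals, which we call \emph{blocks}. Each proper block lies in a unique block of twice its size, its \emph{parent}. On $\FF^{G_n}$, with unit vectors $(e_x)$, let $\tau_x$ be translation by $x$ and let $E_k$ be the averaging operator over the cosets of $G_k$. The operators $\Delta_k=E_{k-1}-E_k$ are mutually orthogonal projections on $\ell_2(G_n)$, and they commute with translations. For $i\in\{0,1\}$ let $P_{k,i}$ be the coordinate projection onto the set of those $x$ whose binary digit of weight $2^k$ equals $i$. It commutes with $\Delta_k$. Put
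\[
T_i=\sum_{k=1}^{n-1}\tau_{2^k}\Delta_kP_{k,i},\qquad T=T_0+T_1=\sum_{k=1}^{n-1}\tau_{2^k}\Delta_k.
\]
The operator $T$ commutes with translations. By orthogonality, $\norm{T_i\mu}_2\le\norm{\mu}_2$. The coordinates of $T_i\mu$ add up to zero. If $\mu$ is supported on a proper block of size $2^j$ and its coordinates add up to zero, then $\Delta_k\mu=0$ for $k>j$, so $T_i\mu$ is supported on the parent of that block.

Let $\XX_n$ be $\FF^{G_n}$ with the norm
\[
\norm{f}=\inf\{\norm{\nu}_1+\norm{\mu_0}_1+\norm{\mu_1}_1\colon f=\nu+T_0\mu_0+T_1\mu_1\}.
\]
It satisfies
\begin{equation}\label{eq:sum}
\Big|\sum_{x\in G_n}f(x)\Big|\le\norm{f}\le\norm{f}_1.
\end{equation}

\begin{lemma}\label{lem:CZ}
Let $f\in\XX_n$. Then $\norm{S_Jf}\le3\norm{f}$ for every initial segment $J$ of $G_n$, and $\norm{R_tf}\le31\norm{f}$ for every $t>0$.
\end{lemma}

\begin{proof}
For the first assertion it is enough to prove that $\norm{S_JT_ie_x}\le3$. The vector $T_ie_x$ is the sum of the vectors $\tau_{2^k}\Delta_ke_x$ over those $1\le k<n$ for which the digit of weight $2^k$ of $x$ is $i$. Each of them has $\ell_1$-norm one and is supported on the block $x\oplus2^k\oplus G_k$. These blocks are disjoint. As $k$ grows they move to the right if $i=0$ and to the left if $i=1$. The sum of the terms with $k>j$ is $T_iE_je_x$. So, for some $j$, the vector $S_JT_ie_x$ differs from $T_i(e_x-E_je_x)$ or from $T_iE_je_x$ by a vector of $\ell_1$-norm at most one. Its norm is therefore at most $3$.

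For the second assertion we use the Calder\'on--Zygmund decomposition. Let $f=\nu+T_0\mu_0+T_1\mu_1$ and $\theta=\norm{\nu}_1+\norm{\mu_0}_1+\norm{\mu_1}_1$. If $2^nt\le\theta$, then $\norm{R_tf}\le\norm{R_tf}_1\le\theta$. Otherwise, consider the maximal blocks on which the mean of $\abs{\mu_0}+\abs{\mu_1}$ exceeds $t$. They are proper and disjoint, they contain at most $\theta/t$ points in all, and on each of them that mean is at most $2t$. Let $\mu_i'$ be obtained by replacing $\mu_i$ with its mean on each of these blocks. Then $\norm{\mu_i'}_\infty\le2t$ and $\norm{\mu_i'}_1\le\norm{\mu_i}_1$. So $g=T_0\mu_0'+T_1\mu_1'$ satisfies
\[
\norm{g}\le\theta,\qquad\norm{g}_2^2\le4t\theta.
\]
Let $\Omega$ be the union of the parents of the selected blocks with $\Lambda_{t/2}(\nu)$ and $\Lambda_{t/2}(g)$. Then $\abs{\Omega}\le(2+2+16)\theta/t$. Outside $\Omega$ we have $R_tf=f=\nu+g$. Therefore
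\[
\norm{R_tf-g}_1\le\norm{\nu}_1+t\abs{\Omega}+\abs{\Omega}^{1/2}\norm{g}_2\le(1+20+\sqrt{80})\theta\le30\theta,
\]
and $\norm{R_tf}\le31\theta$.
\end{proof}

The next lemma shows that averaging and thresholding can raise the sum of the coordinates of a vector without raising its norm. For $0\le a\le n$ and $c\ge0$ put
\[
\omega_a=2^{-a}\Ind_{G_a},\qquad v(a,c)=T\omega_a+c\,\omega_a.
\]

\begin{lemma}\label{lem:drift}
Let $N$ be a translation-invariant norm on $\FF^{G_n}$ such that $N(f-S_Af)\le N(f)$ whenever $A$ is a greedy set of $f$. Let $c\ge0$, and let $a\ge0$ and $r\ge3c+2$ be integers with $b:=a+r+1\le n$. Then there is $c'\ge c+2^{-r-1}$ such that $N(v(b,c'))\le N(v(a,c))$.
\end{lemma}

\begin{proof}
Let $H_k=2^k\Delta_ke_0=\Ind_{G_{k-1}}-\Ind_{G_k\setminus G_{k-1}}$, and set
\[
\phi=\sum_{k=a+1}^{a+r}\tau_{2^k}H_k,\qquad\mu=2^{-b}(\Ind_{G_b}-\phi),\qquad w=T\mu+c\mu.
\]
The vector $\tau_{2^k}H_k$ has support $G_{k+1}\setminus G_k$, takes the values $\pm1$ there, and has zero sum. So $\mu$ is a probability vector supported on $G_b$. It is constant on the cosets of $G_a$, and hence it is a convex combination of translates of $\omega_a$. It follows that $N(w)\le N(v(a,c))$ and that $w$ is constant on the cosets of $G_a$.

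We have
\[
2^bw=\sum_{b<k<n}2^{b-k}\tau_{2^k}H_k-\sum_{k=a+1}^{a+r}H_k+c(\Ind_{G_b}-\phi).
\]
The first sum vanishes on $G_b$ and has modulus at most one. The second sum is supported on $G_b$, is at least $-1$ everywhere, and equals $r$ on $G_a$. Therefore $\abs{2^bw}\le1$ outside $G_b$, $2^bw\le1+2c$ on $G_b$, and $2^bw=c-r\le-(2+2c)$ on $G_a$.

Let $A$ be the set where $\abs{w}$ attains its maximum. By the above, $A$ is a union of cosets of $G_a$ contained in $G_b$, and $w\le-2^{-b}$ on $A$. So
\[
\eta:=-\sum_{x\in A}w(x)\ge2^{a-b}=2^{-r-1}.
\]
Since $E_b\mu=\omega_b$, we have $E_b(w-S_Aw)=v(b,c+\eta)$. As $E_b$ is an average of translations and $A$ is a greedy set of $w$, we conclude that $N(v(b,c+\eta))\le N(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\XX=(\bigoplus_{n\ge2}\XX_n)_{\ell_1}$, and let $\XB$ consist of the unit vectors of the summands in their natural order. The estimates of Lemma~\ref{lem:CZ} pass to the $\ell_1$-sum, so $\XB$ is a quasi-greedy Schauder basis. By \eqref{eq:sum}, $\norm{\Ind_A}=\abs{A}$ for every finite $A$. Thus $\XB$ is $1$-democratic, and hence almost greedy.

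Suppose that $\XB$ is $1$-suppression quasi-greedy under a norm with $\norm{\cdot}\le\Nnorm{\cdot}\le D\norm{\cdot}$. On each $\XX_n$, the norm $N(f)=\max_{x\in G_n}\Nnorm{\tau_xf}$ satisfies the hypotheses of Lemma~\ref{lem:drift}, and
\[
N(v(0,0))=\max_{x\in G_n}\Nnorm{Te_x}\le2D.
\]
Fix integers $r\ge6D+2$, $L>2^{r+2}D$ and $n\ge(r+1)L$. Starting from $a=c=0$, apply Lemma~\ref{lem:drift} repeatedly for as long as $c\le2D$. After at most $L$ steps we reach $a\le n$ and $c>2D$ with $N(v(a,c))\le2D$. But the coordinates of $v(a,c)$ add up to $c$, so $N(v(a,c))\ge c$ by \eqref{eq:sum}. This is a contradiction.
\end{proof}

\section{Open questions}\label{sec:open}\noindent
Theorem~\ref{thm:43} and Example~\ref{ex:98} place the answer to the first question between $9/8$ and $4/3$.

\begin{question}
What is the least $\Delta$ such that $\varphi_m\varphi_m^*\le\Delta m$ for every basis with Property~(A) and every $m$?
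\end{question}

Unconditional bases and quasi-greedy bidemocratic bases can be made $1$-suppression quasi-greedy, whereas the basis of Theorem~\ref{thm:counter} cannot.

\begin{question}
Is there an intrinsic description of the bases that are $1$-suppression quasi-greedy under some equivalent norm?
\end{question}

Lastly, our renormings control the remainders $f-S_Af$. For the greedy sums themselves, Theorem~\ref{thm:approx}(i) gives only the bound $2+\eps$, and the bound $1$ forces unconditionality \cite[Theorem 2.1]{AA2016}.

\begin{question}
Given a quasi-greedy basis and $\eps>0$, is there an equivalent norm such that $\Nnorm{S_Af}\le(1+\eps)\Nnorm{f}$ for every $f$ and every greedy set $A$ of $f$?
\end{question}

\end{document}
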